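# Global smooth solutions of the 3D Ladyzhenskaya equations with transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-data regularity problem for three-dimensional fluids with shear-dependent viscosity goes back to Ladyzhenskaya. We solve its counterpart with transport noise for every power-law exponent $1<p<\infty$. Given a non-degenerate stress and a ball of data in $H^3(\mathbb T^3)$, we construct a smooth, energy-preserving noise for which the solution is unique, smooth in space and, with probability arbitrarily close to one, global in time. Earlier results of this kind require a linear viscous term.

## 1. Introduction

We consider an incompressible fluid with shear-dependent viscosity on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$:

$$
\left\{\begin{aligned}
du+[(u\cdot\nabla)u+\nabla\pi]\,dt&=[\operatorname{div}S(\nabla u)+f]\,dt+\sum_{m=1}^4[(\sigma_m\cdot\nabla)u-\nabla\tilde\pi_m]\circ dB^m,\\
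\operatorname{div}u&=0,\qquad u(0)=u_0 .
\end{aligned}\right.\tag{1.1}
$$

The unknowns are the velocity $u$ and the pressures $\pi,\tilde\pi_m$. The $B^m$ are independent Brownian motions, and the $\sigma_m(t,x)$ are smooth, deterministic, divergence-free fields. The model stress is the Carreau law

$$
S(\nabla u)=(1+|Du|^2)^{(p-2)/2}Du,\qquad Du=\tfrac12(\nabla u+\nabla u^\top),\qquad 1<p<\infty. \tag{1.2}
$$

For $p=2$, a suitable transport noise is known to prevent blow-up with high probability [1]. We prove that this is true for every $p$.

**Theorem 1.1** (Global regularity by transport noise – Informal version of Theorem 4.1). *Let $p\in(1,\infty)$, $M\ge1$, $\varepsilon\in(0,1)$ and $f=0$. There are fields $\sigma_1,\dots,\sigma_4$ such that, for every mean-zero divergence-free $u_0$ with $\|u_0\|_{H^3}\le M$, the system (1.1)–(1.2) has a unique solution, which is $C^\infty$ in space at positive times and is global with probability at least $1-\varepsilon$.*

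The noise neither adds nor removes energy. Almost surely,

$$
\tfrac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\int S(\nabla u):\nabla u=\tfrac12\|u_0\|_{L^2}^2+\int_0^t\!\!\int f\cdot u. \tag{1.3}
$$

### 1.1. Comparison with the deterministic equations

Ladyzhenskaya [18] began the mathematical study of (1.1) without noise. Local strong solutions exist for all $p>1$ [6]. The classical large-data theory has three regimes.

- For $p\ge11/5$, regular periodic data give global strong solutions [23]. This theory does not bound $\nabla u$ in $L^\infty$. For Hölder continuity of $\nabla u$ in two dimensions, see [17].
- For $6/5<p<11/5$, weak solutions exist [11], and global regularity of the unforced problem is open. For $p=2$, blow-up under a smooth force was obtained recently, see [19] and the references there.
- For $p\le6/5$, the energy does not give compactness of the convective term. For $p<6/5$, Leray–Hopf solutions can be non-unique [9].

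Theorem 1.1 gives smooth solutions in all three regimes. It makes no assertion about the equations without noise.

### 1.2. Physical motivation

Shear-thinning laws, with $p<2$, are standard for polymer solutions and blood. Experimental fits include exponents near and below $6/5$, see [9, Section 1.1]. Transport noise represents advection by unresolved small scales [24]. Our small scales are parallel shear flows whose direction changes periodically in time.

### 1.3. Related works

Martingale solutions for stochastic power-law fluids were constructed in [27, 7], and non-unique solutions in [22]. The generalized Stokes system with transport noise is studied numerically in [12]. Beck and Flandoli [5] asked whether noise can prevent singularities in quasilinear parabolic systems.

Galeati [15] showed that high-frequency transport noise creates diffusion in a scaling limit. Flandoli and Luo [14] computed the resulting eddy viscosity for divergence-free fields and used it to prevent blow-up in the vorticity equation. Other semilinear problems are treated in [13, 2]. Agresti [1] settled the velocity formulation of the Navier–Stokes equations by treating the limit as a homogenization problem and adapting the regularity method of Avellaneda and Lin [4]. Ye [28] then reached critical data. In all these works the viscous term is linear, and for $p=2$ they allow rougher data than we do.

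We use the eddy viscosity mechanism of [15, 14]. As in [4, 1], the regularity comes from a homogenized equation. Three further ideas have precedents elsewhere:

- laminates have better regularity than general microstructures [10];
- alternating shears with time cutoffs lead to one-dimensional cell problems [3];
- an oscillating phase can be treated as an independent variable [16].

## 2. Proof outline

This section is informal, apart from Subsection 2.4.

### 2.1. The obstruction

Noise of intensity $\mu$ and frequency $N$ creates an eddy viscosity of order $\mu$. By (1.3), the extra dissipation must come from oscillations of $\nabla u$ at scale $N^{-1}$, and these do not vanish as $N\to\infty$. A nonlinear stress does not commute with their averaging.

At scale $N^{-1}$ one therefore meets a large-data problem for a system that is nonlinear in the gradient. Such systems have no general regularity theory in three dimensions, even in the uniformly convex elliptic case [26].

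### 2.2. A one-dimensional cell problem

We divide time into windows of length $\ell N^{-2}$, where $1\ll\ell\ll N$. In each window the noise oscillates in a single direction, and it is switched off during the second half. The microscopic problem is then one-dimensional. We show that it is globally smooth, with bounds polynomial in $\ell$, and that its solution dies out before the next window begins (Section 5).

Averaging over seven directions gives an effective equation with viscosity $\mu$ and a nonlinear stress $\bar S$. The key estimate is $|D\bar S|\le C\mu^{1-1/\max(p,2)}$, uniformly in $\ell$. For large $\mu$, the effective equation is thus a small perturbation of the Stokes system (Section 6).

### 2.3. Stability of the gradient

The two-scale expansion has an error of order $N^{-1}$, up to powers of $\ell$ (Section 7). We treat $y=Nx$ as an independent variable, so that the equation can be differentiated without losing powers of $N$. This gives an error of order $N^{-1}$ for the velocity, but only of order one for its gradient. Fast damping improves the oscillating part of the error to $N^{-3/2}$, which is enough (Section 8). All powers of $\ell$ are absorbed by taking $N=\ell^K$ with $K$ large.

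### 2.4. Notation

Tori carry normalized measure, and $(\cdot,\cdot)$ is the $L^2$ product. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\xi^{\rm s}=\frac12(\xi+\xi^\top)$. Our conventions are $(\nabla u)_{ab}=\partial_bu_a$ and $(\operatorname{div}A)_a=\sum_b\partial_bA_{ab}$.

For $k\ne0$, let $\Pi_k$ be the orthogonal projection onto $k^\perp$, and set $\Pi_0=0$. The Fourier multiplier with symbol $\Pi_k$ is denoted by $\mathbb P$. We put $\mathbb H^q=\mathbb PH^q(\mathbb T^3;\mathbb R^3)$, with norm $\|\nabla^qu\|_{L^2}$. The filtration satisfies the usual conditions.

For a random variable $X\ge0$ depending on $\ell\ge2$, we write $X\prec a$ if

$$\|X\|_{L^r(\Omega)}\le C_r\,\ell^b\,a\qquad\text{for every }r<\infty .$$

Here **the exponent $b$ depends only on $p$ and on the orders of the derivatives involved**. The constant $C_r$ may depend on the stress and on the parameters $M,R,\mu,K$ below. It does not depend on $\ell$, on the data, or on running indices.

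The relation $\prec$ is stable under products. It is also stable under a maximum of $7\ell^{2K}$ variables: for $r\ge2K$, such a maximum costs at most a factor $7\ell$ in $L^r(\Omega)$.

## 3. Preliminaries

### 3.1. The stress

The following assumption is in force throughout.

**Assumption 3.1.** We have $S=D\Phi$, where $\Phi\in C^\infty(\mathbb R^{3\times3})$, $\Phi(\xi)=\Phi(\xi^{\rm s})$ and $S(0)=0$. For some $p\in(1,\infty)$ and $c>0$,

$$
DS(\xi)E:E\ge c\langle\xi^{\rm s}\rangle^{p-2}|E^{\rm s}|^2,\qquad |D^iS(\xi)|\le C_i\langle\xi^{\rm s}\rangle^{p-2}\quad(i\ge1).
$$

This includes (1.2). Isotropy is not required.

### 3.2. The structure of the noise

Let $k_0,k_1,k_2$ be the coordinate vectors, and let $k_3,\dots,k_6$ be the vectors $(1,\pm1,\pm1)$. Put $P_j=\Pi_{k_j}$, with weights $c_j=14/3$ for $j\le2$ and $c_j=21/4$ for $j\ge3$.

Choose an orthonormal basis $a_j,a_j'$ of $k_j^\perp$. Let $b_{j,1}(\theta),\dots,b_{j,4}(\theta)$ be $\sqrt{c_j}$ times

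$$a_j\cos\theta,\qquad a_j\sin\theta,\qquad a_j'\cos\theta,\qquad a_j'\sin\theta .$$

Then $\sum_mb_{j,m}\otimes b_{j,m}=c_jP_j$.

Fix $\rho\in C_c^\infty(0,\frac12)$ with $\int\rho^2=1$. Given $\mu\ge2$ and integers $\ell,N\ge2$, set $h=\ell N^{-2}$. For $t\in[nh,(n+1)h)$, $n\ge0$, and $j=n\bmod7$, define

$$
\Sigma_m(t,y)=\sqrt\mu\,\rho(t/h-n)\,b_{j,m}(k_j\cdot y).
$$

Set $\Sigma_m=0$ for $t<0$. The noise with parameters $(\mu,\ell,N,t_0)$ is

$$
\sigma_m(t,x)=\Sigma_m(t-t_0,Nx).\tag{3.1}
$$

These fields are smooth and divergence-free, and they are periodic in time after $t_0$.

**Lemma 3.2.** *If $\operatorname{tr}\xi=0$, then $\frac1{14}\sum_jc_jP_j\xi P_j=\xi+\frac16\xi^\top$.*

*Proof.* Let $e$ equal each of $\pm k_j/|k_j|$ with probability $c_j/70$. Its law is invariant under permutations and sign changes of the coordinates. Moreover, $\mathbf Ee_1^2=\frac13$, $\mathbf Ee_1^4=\frac15$ and $\mathbf Ee_1^2e_2^2=\frac1{15}$. Hence

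$$\mathbf E[e_ae_be_ce_d]=\tfrac1{15}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).$$

It follows that $\mathbf E[\Pi_e\xi\Pi_e]=\xi-\frac23\xi+\frac1{15}(\xi+\xi^\top)$. Multiply by $5/2$. ∎

### 3.3. Itô formulation and solutions

The operators $\mathcal L_mu=\mathbb P[(\sigma_m\cdot\nabla)u]$ are skew-symmetric on divergence-free fields. The Itô form of (1.1) is

$$
du=\Big(\mathbb P\operatorname{div}\Big[S(\nabla u)-u\otimes u+\tfrac12\sum_m\mathcal L_mu\otimes\sigma_m\Big]+f\Big)dt+\sum_m\mathcal L_mu\,dB^m.\tag{3.2}
$$

**Definition 3.3.** A *local solution* is a pair $(u,\tau)$, where $\tau$ is a stopping time and $u$ is an adapted process with paths in $C([0,\tau);\mathbb H^3)$ that satisfies (3.2) in $\mathbb H^1$, with $u(0)=u_0$.

Itô's formula gives (1.3). For the difference $w$ of two local solutions $u,u'$, the noise terms cancel in the same way, and monotonicity of $S$ gives

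$$\tfrac d{dt}\|w\|_{L^2}^2\le2\|\nabla u\|_{L^\infty}\|w\|_{L^2}^2 .$$

Thus local solutions are *unique*: any two agree as long as both exist.

### 3.4. Two calculus inequalities

We use Moser's inequality: if $|\alpha_1|+\dots+|\alpha_i|\le q$, then

$$
\big\||\partial^{\alpha_1}v|\cdots|\partial^{\alpha_i}v|\big\|_{L^2}\le C\|v\|_{L^\infty}^{i-1}\|v\|_{H^q}.\tag{3.3}
$$

A Hölder bound makes the dependence on the top norm sublinear.

**Lemma 3.4.** *Let $|\alpha|=q\ge2$. There is $\vartheta=\vartheta(q)<1$ with the following property. If $v$ is a smooth map on a torus, and the derivatives of $G$ up to order $q$ are bounded by $\Xi$ on the range of $v$, then*

$$
\|\partial^\alpha G(v)-DG(v)\partial^\alpha v\|_{L^2}\le C\,\Xi\,(1+\|v\|_{C^{1/6}})^q(1+\|v\|_{H^q})^\vartheta .
$$

*Proof.* Each term on the left contains $i\ge2$ derivatives of $v$, whose orders $n\in[1,q-1]$ add up to $q$. The Gagliardo–Nirenberg inequality [8] gives

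$$
\|\nabla^nv\|_{L^{2/\vartheta_n}}\le C\|v\|_{C^{1/6}}^{1-\vartheta_n}\|v\|_{H^q}^{\vartheta_n},\qquad\vartheta_n=\frac{6n-1}{6q-1}.
$$

The $\vartheta_n$ add up to $(6q-i)/(6q-1)<1$. Apply Hölder's inequality. ∎

## 4. Statement of the main results

Let $\mathcal F(M)$ be the set of smooth, deterministic, mean-zero, divergence-free forces with $\sup_t\|f(t)\|_{\mathbb H^{16}}\le M$ and $f(t)=0$ for $t\ge M$.

**Theorem 4.1** (Global smooth solutions). *For every $M\ge1$ there are $\mu\ge2$ and $t_0>0$ with the following property. For every $\varepsilon\in(0,1)$ there are $\ell,N$ such that, for all*

$$u_0\in\mathbb H^3\ \text{ with }\ \|u_0\|_{\mathbb H^3}\le M,\qquad f\in\mathcal F(M),$$

*the system (1.1) with noise (3.1) has a local solution $(u,\tau)$ satisfying*

$$\mathbf P(\tau=\infty)>1-\varepsilon .$$

*It is unique and obeys (1.3). Almost surely, $\tau\ge t_0$ and $u\in C((0,\tau);C^\infty(\mathbb T^3))$.*

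The interval $[0,t_0]$ only serves to smooth the datum. The main work is the following result, in which $\bar u$ is the solution of the effective equation constructed in Proposition 6.1.

**Theorem 4.2** (Quantitative homogenization). *For every $M\ge1$ there are $\mu,C\ge2$ and $K\in\mathbb N$ with the following property. Let $\ell\ge C$, $N=\ell^K$ and $t_0=0$. Let $u_0\in\mathbb H^{16}$ be smooth with $\|u_0\|_{\mathbb H^{16}}\le M$, and let $f\in\mathcal F(M)$. Then (1.1) has a local solution with paths in $C([0,\tau);C^\infty(\mathbb T^3))$, and*

$$
\mathbf P\Big(\tau=\infty,\ \ \sup_{t\ge0}\|u(t)-\bar u(t)\|_{L^\infty}\le N^{-1/2}\Big)\ge1-\frac C\ell .
$$

**Remark 4.3.** The proof uses the time dependence of the fields $\sigma_m$. It also uses that $S$ is smooth and non-degenerate at the origin, so the law $|Du|^{p-2}Du$ with $p\neq2$ is not covered.

## 5. The stochastic cell problem

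Fix $j$ and write $k,P,b_m$ for $k_j,P_j,b_{j,m}$. Let $\beta^1,\dots,\beta^4$ be independent Brownian motions. For $\xi\in\mathbb R^{3\times3}$, the corrector $\chi=\chi_j(s,\theta;\xi)\in k^\perp$ solves, on $[0,\ell]\times\mathbb T$,

$$
d\chi=\partial_\theta\big[PS(\xi+\partial_\theta\chi\otimes k)k\big]ds+\sqrt\mu\,\rho(s/\ell)\sum_mP\xi b_m(\theta)\,d\beta^m,\qquad\chi(0)=0.\tag{5.1}
$$

It has mean zero in $\theta$. Let $\mathcal B_R=\{|\xi|\le R\}$.

**Proposition 5.1** (Regularity and decay of the corrector). *Equation (5.1) has a unique smooth solution on $[0,\ell]$. It has an adapted version that is continuous in $s$ with values in the smooth functions of $(\theta,\xi)$. For all $q,R,r,A<\infty$,*

$$
\sup_{s\le\ell}\|\chi(s)\|_{C^q(\mathbb T\times\mathcal B_R)}\prec1,\tag{5.2}
$$

$$
\Big\|\sup_{3\ell/4\le s\le\ell}\|\chi(s)\|_{C^q(\mathbb T\times\mathcal B_R)}\Big\|_{L^r(\Omega)}\le C\ell^{-A},\tag{5.3}
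$$

*where $C$ is independent of $\ell$.*

*Proof.* Fix $\xi\in\mathcal B_R$. For $v\in k^\perp$, put

$$
\Psi(v)=\Phi(\xi+v\otimes k)-\Phi(\xi)-S(\xi):(v\otimes k),\qquad\Gamma=D\Psi .
$$

Since $|(v\otimes k)^{\rm s}|^2=\frac12|v|^2|k|^2$, Assumption 3.1 gives $\Psi\ge0$ and

$$
\begin{gathered}
D\Gamma(v)\ge c\langle v\rangle^{p-2},\qquad|D^i\Gamma(v)|\le C\langle v\rangle^{p-2}\quad(i\ge1),\\
\Gamma(v)\cdot v\ge c\langle v\rangle^{p-2}|v|^2,\qquad|\Gamma(v)|\le C\langle v\rangle^{p-1}.
\end{gathered}\tag{5.4}
$$

These constants do not depend on $\mu$ or $\ell$. From now on $v=\partial_\theta\chi$, so the drift in (5.1) is $\partial_\theta\Gamma(v)$.

*Step 1: The $H^1$ norm of $v$ controls all derivatives.* Let $w$ be the stochastic integral in (5.1). It is a trigonometric polynomial in $\theta$ and is linear in $\xi$. Its norms are bounded by $C\omega$, where

$$\omega=\max_m\sup_{s\le\ell}\Big|\int_0^s\rho(s'/\ell)\,d\beta^m\Big|\prec1 .$$

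The function $\zeta=\chi-w$ solves $\partial_s\zeta=\partial_\theta\Gamma(\partial_\theta\zeta+\partial_\theta w)$ pathwise.

Suppose that $\ell+\omega+\|v\|_{H^1}\le\Xi$ on some time interval. Then $D\Gamma(v)\ge c/\Xi$. For $q\ge2$, Lemma 3.4 and Young's inequality give

$$
\frac d{ds}\|\partial_\theta^q\zeta\|_{L^2}^2\le-\frac c\Xi\|\partial_\theta^{q+1}\zeta\|_{L^2}^2+C\Xi^b\big(1+\|\partial_\theta^{q+1}\zeta\|_{L^2}\big)^{1+\vartheta}\le C\Xi^{b'},\tag{5.5}
$$

where $b,b'$ depend only on $p,q$. The same estimate holds for Galerkin approximations, and for $q=2$ it closes locally in time.

We obtain an adapted smooth local solution, which is unique by monotonicity. It continues as long as $\|v\|_{H^1}$ is bounded, and each of its Sobolev norms is bounded by a polynomial in $\Xi$.

*Step 2: A Lyapunov function.* Put

$$\mathcal E=\int\Psi(v)\,d\theta,\qquad J=\int|\partial_\theta\Gamma(v)|^2\,d\theta .$$

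Let $\bar\Gamma$ be the mean of $\Gamma(v)$. Since $v$ has mean zero, (5.4) gives

$$
c\|\langle v\rangle\|_{L^p}^p-C\le\int(\Gamma(v)-\bar\Gamma)\cdot v\le CJ^{1/2}\|\langle v\rangle\|_{L^p}.
$$

Hence $|\bar\Gamma|\le C\|\langle v\rangle\|_{L^p}^{p-1}\le C(1+J)^{1/2}$. The same bound follows for $\|\Gamma(v)\|_{L^\infty}$, and then for $\|\langle v\rangle\|_{L^\infty}^{p-1}$. Also, $\langle v\rangle^{p-2}|\partial_\theta v|\le C|\partial_\theta\Gamma(v)|$. Therefore

$$
\|v\|_{H^1}\le C(1+J)^b,\qquad\sum_{i=0}^2\|D^i\Gamma(v)\|_{H^1}\le C(1+J)^{1/2}.\tag{5.6}
$$

We have $dv=\partial_\theta^2\Gamma\,ds+\sum_mz_m\,d\beta^m$, with deterministic $z_m$ satisfying $\|z_m\|_{C^1}\le C$. Itô's formula yields

$$
d\mathcal E=\Big[-J+\tfrac12\sum_m(D\Gamma z_m,z_m)\Big]ds+\sum_m(\Gamma,z_m)\,d\beta^m
$$

and

$$
\begin{aligned}
dJ={}&-2(D\Gamma\,\partial_\theta^2\Gamma,\partial_\theta^2\Gamma)\,ds+2\sum_m\big(\partial_\theta\Gamma,\partial_\theta(D\Gamma z_m)\big)d\beta^m\\
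&+\sum_m\Big[\big(\partial_\theta\Gamma,\partial_\theta(D^2\Gamma[z_m,z_m])\big)+\|\partial_\theta(D\Gamma z_m)\|_{L^2}^2\Big]ds .
\end{aligned}
$$

By (5.6), the two drifts are at most $C-J/2$ and $C(1+J)$. The rates of the quadratic variations are at most $C(1+J)$ and $C(1+J)^2$.

Let $\mathcal Y=\lambda^2+\lambda\mathcal E+J$ with $\lambda\ge1$. Its quadratic variation has rate at most $C\mathcal Y(1+J)$. For $r\ge2$, the drift of $\mathcal Y^r$ is thus at most

$$
r\mathcal Y^{r-1}\big[-\tfrac\lambda2J+C\lambda+Cr(1+J)\big].
$$

With $\lambda=2Cr$, this is at most $C_r\mathcal Y^{r-1}\le\mathcal Y^r/\ell+C_r'\ell^{r-1}$. So $e^{-s/\ell}(\mathcal Y^r+C_r'\ell^r)$ is a positive local supermartingale up to the existence time. The maximal inequality gives $\mathbf P(\sup J>x)\le C_r(\ell/x)^r$ for every $r\ge 2$.

By (5.6) and Step 1, the solution exists on $[0,\ell]$, and $\sup_s\|\chi(s;\xi)\|_{H^q}\prec1$ uniformly for $\xi\in\mathcal B_R$.

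*Step 3: Dependence on $\xi$.* Consider the linear system

$$
\partial_s\psi=\partial_\theta(a\,\partial_\theta\psi+g),\qquad\psi(0)=0,\tag{5.7}
$$

where $a\ge\Xi^{-1}$ and $\ell+\sup_s\|a\|_{C^q}\le\Xi$. After $i\le q$ differentiations, the energy estimate reads

$$
\sup_s\|\partial_\theta^i\psi\|_{L^2}^2+\Xi^{-1}\!\int_0^\ell\|\partial_\theta^{i+1}\psi\|_{L^2}^2\le C\Xi^3\!\int_0^\ell\Big(\|g\|_{H^i}^2+\sum_{n=1}^{i}\|\partial_\theta^n\psi\|_{L^2}^2\Big).
$$

Induction on $i$ gives $\sup_s\|\psi\|_{H^q}\le C\Xi^b\sup_s\|g\|_{H^q}$.

The difference $\zeta(\xi)-\zeta(\xi')$ solves (5.7) with

$$
az=P\tilde A[z\otimes k]k,\qquad g=P\tilde A\big[\xi-\xi'+\partial_\theta w(\xi-\xi')\otimes k\big]k .
$$

Here $\tilde A$ is the average of $DS$ on the segment joining the two arguments of $S$. Step 2 now gives

$$\sup_s\|\chi(\xi)-\chi(\xi')\|_{H^q}\prec|\xi-\xi'| .$$

Kolmogorov's continuity theorem provides a version continuous in $\xi$, with $\sup_{s}\sup_{\xi\in\mathcal B_R}\|\chi\|_{H^q}\prec1$. It solves the pathwise equation for all $\xi$ simultaneously.

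For this version, difference quotients in $\xi$ solve systems (5.7) with convergent coefficients, so they converge. Inductively, each $\partial_\xi^\alpha\zeta$ exists and solves (5.7). The corresponding $g$ is a polynomial in derivatives of $S$, of $w$, and of $\zeta$ of lower order in $\xi$. This proves (5.2).

*Step 4: Decay.* Let $y(s)=\|\chi(s;\xi)\|_{L^2}$. Then

$$
d(y^2)=\big[-2(\Gamma(v),v)+\mu c_j\rho(s/\ell)^2|P\xi P|^2\big]ds+d\mathfrak m,\qquad d[\mathfrak m]\le Cy^2ds.\tag{5.8}
$$

It follows that $y_0=y(\ell/2)$ satisfies $\|y_0\|_{L^r(\Omega)}\le C_r\ell^{1/2}$.

For $s\ge\ell/2$ there is no noise. By (5.4), $\Gamma(v)\cdot v\ge c|v|^2/(1+|v|)$, and the right side is convex and increasing in $|v|$. Jensen's inequality and $y\le C\|v\|_{L^1}$ give $(y^2)'\le-cy^2/(1+y)$. Thus

$$
\sup_{s\ge3\ell/4}y(s)\le y_0e^{-c\ell/(1+y_0)}\le C_A\,y_0\Big(\frac{1+y_0}\ell\Big)^{2A+1}.
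$$

The right side is $O(\ell^{-A})$ in every $L^r(\Omega)$. Integration over $\xi$ proves (5.3) with $L^2(\mathbb T\times\mathcal B_R)$ in place of $C^q$. Since $A$ is arbitrary, interpolation with (5.2) proves (5.3). ∎

Write $[\,\cdot\,]$ for the average over $\Omega\times[0,\ell]\times\mathbb T$. The *averaged stress* is

$$
\bar S(\xi)=\frac17\sum_{j=0}^6\big[S(\xi+\partial_\theta\chi_j\otimes k_j)\big].
$$

It depends on $\mu$ and $\ell$, and $\bar S(0)=0$. By (5.2), it is smooth and $\|\bar S\|_{C^q(\mathcal B_R)}\prec1$. Its first derivative satisfies a much better bound.

**Proposition 5.2.** *For $\xi\in\mathcal B_R$ we have $|D\bar S(\xi)|\le C\mu^{1-1/\bar p}$, where $\bar p=\max(p,2)$ and $C$ is independent of $\mu$ and $\ell$.*

*Proof.* Taking expectations in (5.8) gives $[\Gamma(v)\cdot v]\le C\mu$, and hence $[\langle v\rangle^p]\le C\mu$. The symmetric nonnegative operator $A=DS(\xi+v\otimes k)$ therefore satisfies $[|A|]\le C\mu^{1-2/\bar p}$.

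Let $\chi'$ be the $\xi$-derivative of $\chi$ in a direction $E$ with $|E|=1$, and put $G=E+\partial_\theta\chi'\otimes k$. Differentiate (5.1) and apply Itô's formula to $\|\chi'\|_{L^2}^2$. This gives

$$2[AG:(G-E)]\le\mu c_j .$$

Since $2AG:E\le AG:G+|A|$, we obtain $[AG:G]\le C\mu$. Finally,

$$
|[AG]|\le[|A|]^{1/2}[AG:G]^{1/2}\le C\mu^{1-1/\bar p}.
$$

Averaging over $j$ completes the proof. ∎

## 6. The effective equation

We consider

$$
\partial_t\bar u=\mu\Delta\bar u+\mathbb P\operatorname{div}\big[\bar S(\nabla\bar u)-\bar u\otimes\bar u\big]+f,\qquad\bar u(0)=u_0.\tag{6.1}
$$

**Proposition 6.1.** *For every $M\ge1$ there are $R$ and $\mu$, independent of $\ell$, with the following property. For all data as in Theorem 4.2, equation (6.1) has a global solution with*

$$
\|\bar u(t)\|_{C^{1,1/6}}\le Re^{-t},\qquad\sup_{t\le7\ell}\big(\|\bar u\|_{H^{16}}+\|\partial_t\bar u\|_{H^{14}}\big)\prec1.\tag{6.2}
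$$

*Proof.* If $z$ has mean zero and $\partial_tz=\mu\Delta z+g$ with $\mu\ge2$, then

$$
\sup_te^t\|z\|_{C^{1,1/6}}+\mu^{1/6}\|e^tz\|_{L^6_tW^{2,6}}\le C_0\big(\|z(0)\|_{W^{2,6}}+\mu^{-5/6}\|e^tg\|_{L^6_tL^6}\big),\tag{6.3}
$$

where $C_0$ is absolute. After rescaling time by $\mu$, this is maximal $L^6$-regularity on the half-line for $\Delta+1/\mu$ on mean-zero functions, together with the embedding of its trace space $W^{5/3,6}$ into $C^{1,1/6}$, see [25].

Fix $R$, to be chosen below. Let $\mathcal N(z,\xi)$ be $\bar S(\xi)-z\otimes z$ multiplied by a smooth compactly supported cutoff that equals one for $|z|,|\xi|\le R$. Then $\mathcal N(0,0)=0$. Proposition 5.2 gives

$$|D\mathcal N|\le\delta_\mu\,\mu,\qquad\delta_\mu=C_R\,\mu^{-1/\bar p}.$$

Replace the bracket in (6.1) by $\mathcal N$, and let $z$ be the Galerkin approximation on a cube of frequencies. The corresponding projections are uniformly bounded on $L^6$, and

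$$\|\mathbb P\operatorname{div}\mathcal N(z,\nabla z)\|_{L^6}\le C\delta_\mu\mu\|z\|_{W^{2,6}}.$$

If $\delta_\mu$ is below an absolute constant, this term is absorbed in (6.3). Hence $\|z(t)\|_{C^{1,1/6}}\le C(M)e^{-t}$. We take $R=C(M)$ and then $\mu$ large. The cutoff is then inactive.

Lemma 3.4, applied to $(z,\nabla z)$, gives

$$
\tfrac12\tfrac d{dt}\|z\|_{\mathbb H^{16}}^2+\mu(1-C\delta_\mu)\|z\|_{\mathbb H^{17}}^2\le C\ell^b\big(1+\|z\|_{\mathbb H^{17}}\big)^{1+\vartheta},
$$

where the constant on the left is absolute. By Young's inequality, $\frac d{dt}\|z\|_{\mathbb H^{16}}^2\le C\ell^{b'}$. The equation then bounds $\partial_tz$ in $H^{14}$, and compactness gives $\bar u$. ∎

From now on $R$ and $\mu$ are fixed as in Proposition 6.1.

## 7. The two-scale expansion

Let $N=\ell^K$, where $K\in\mathbb N$ is still arbitrary. Put $T=7\ell$ and assume $T\ge M$. The interval $[0,T)$ consists of $N^2$ periods of the noise, each made of seven windows.

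### 7.1. The equation in doubled variables

For $(x,y)\in\mathbb T^6$, set $\nabla_N=\nabla_x+N\nabla_y$, and define $\operatorname{div}_N$ and $\Delta_N$ accordingly. Let $\mathbb P_N$ have symbol $\Pi_{\kappa+N\nu}$, where $(\kappa,\nu)$ is dual to $(x,y)$.

Write $\|\cdot\|_q$ for the Fourier norm of $H^q(\mathbb T^6)$, which does not depend on $N$, and set $\mathcal H^q=\mathbb P_NH^q$. Let $U^\flat$ be the average of $U$ in $y$, and let $U^\sharp=U-U^\flat$.

The operators $L_mU=\mathbb P_N[(\nabla_NU)\Sigma_m]$ are skew-symmetric on $\mathcal H^0$. The lifted equation is

$$
dU=\big(\mathbb P_N\operatorname{div}_N\mathcal A(U)+f\big)dt+\sum_mL_mU\,dB^m,\qquad U(0)=u_0,\tag{7.1}
$$

where

$$\mathcal A(U)=S(\nabla_NU)-U\otimes U+\tfrac12\sum_mL_mU\otimes\Sigma_m .$$

Put $\mathcal D=\nabla_N\Delta_N^{-1}\mathbb P_N$, so that $\operatorname{div}_N\mathcal D=\mathbb P_N$.

**Lemma 7.1.** *The following hold with $C$ independent of $N$.*

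1. *If $W=\mathbb P_NW$, then $\|W\|_q\le\|\nabla_NW\|_q$ and $\|\nabla_NW\|_0^2=2\|(\nabla_NW)^{\rm s}\|_0^2$.*
2. *We have $\|\mathcal Dg\|_q\le\|g\|_q$ and $\|\mathcal Dg^\sharp\|_q\le CN^{-1}\|g\|_{q+1}$.*
3. *If $g^\flat=0$ and $g$ depends on $y$ only through $k_j\cdot y$, then $\|\mathbb P_Ng-P_jg\|_q\le CN^{-1}\|g\|_{q+1}$.*

*Proof.* On the range of $\mathbb P_N$, we have $|\kappa+N\nu|\ge1$, and the Fourier coefficients are orthogonal to $\kappa+N\nu$. If also $\nu\ne0$, then $N\le|\kappa+N\nu|(1+|\kappa|)$. This proves (1) and (2). For (3), use $|\Pi_{\kappa+N\nu}-\Pi_\nu|\le C|\kappa|/N$, which holds for all $\kappa$ and all $\nu\ne0$. ∎

### 7.2. An approximate solution

Put $u_*=\mathbf 1_{[0,T)}\bar u$.

**Proposition 7.2.** *There are a continuous adapted $\mathcal H^6$-valued process $V$ with $V(0)=u_0$, and right-continuous adapted processes $F$ and $g_m=\mathbb P_Ng_m$ that vanish for $t\ge T+1$, such that*

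$$
dV=\big(\mathbb P_N\operatorname{div}_N[\mathcal A(V)-F]+f\big)dt+\sum_m(L_mV-g_m)\,dB^m.\tag{7.2}
$$

*Moreover, $\sup_{t\ge0}\mathfrak e(t)\prec1$, where*

$$
\mathfrak e=\|u_*\|_{C^6}+\|\nabla_NV\|_{C^6}+N\Big(\|V-u_*\|_6+\|F\|_6+\sum_m\|g_m\|_6\Big).
$$

*Proof. Step 1: Definition.* Let $t\in[nh,(n+1)h)\subset[0,T)$, $j=n\bmod7$ and $s=N^2(t-nh)$. Freeze the macroscopic gradient at the start of the current period:

$$\xi(t,x)=\nabla\bar u((n-j)h,x).$$

Drive (5.1) by $\beta^m_s=N(B^m_t-B^m_{nh})$, and set

$$
X=\chi_j(s,k_j\cdot y;\xi),\qquad\mathcal T=S(\xi+\nabla_yX),
$$

$$
\mathcal M=\tfrac12\sum_m(P_j\xi\Sigma_m)\otimes\Sigma_m=\tfrac12\mu c_j\rho(s/\ell)^2P_j\xi P_j .
$$

Let $\eta(t)=\eta_0(s/\ell)$, where $\eta_0$ is smooth, equals one on $[0,\frac34]$, and vanishes at $1$. With $S_{\rm eff}(\xi)=\bar S(\xi)+\mu(\xi+\frac16\xi^\top)$, define

$$
Y=N^{-1}\eta\,\mathbb P_NX,\qquad Z=\int_0^t\mathbb P\operatorname{div}_x\big[\mathcal T^\flat+\mathcal M-S_{\rm eff}(\xi)\big]dt',\qquad V=\bar u+Y+Z .
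$$

The process $Y$ vanishes at both ends of each window, so $V$ is continuous.

In Steps 2–4, all bounds are for suprema over $[0,T)$. By (5.2), (6.2) and Subsection 2.4,

$$
\|X\|_{C^{13}}+\|\mathcal T\|_{C^{13}}\prec1,\qquad\|Y\|_{13}+\|\nabla\bar u-\xi\|_{13}\prec N^{-1}.\tag{7.3}
$$

*Step 2: The slow corrector.* The increments of $Z$ over different periods are independent, because $\xi$ is deterministic. They are centered, by the definition of $\bar S$ and Lemma 3.2. The variation of $Z$ in $H^{11}$ over one period is $\prec h$. There are $N^2$ periods, so Burkholder's inequality in $H^{11}$ gives

$$
\|Z\|_{11}\prec Nh\prec N^{-1}.\tag{7.4}
$$

*Step 3: The equation for $V$.* Put $\varpi=\mathcal Tk_j\cdot k_j/|k_j|^2$. Since $\mathcal T$ depends on $y$ only through $k_j\cdot y$, equation (5.1) becomes

$$
dX=N^2\operatorname{div}_y(\mathcal T-\varpi\,\mathrm{Id})^\sharp\,dt+N\sum_mP_j\xi\Sigma_m\,dB^m .
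$$

We use that $N\operatorname{div}_y=\operatorname{div}_N-\operatorname{div}_x$, that $\mathbb P_N$ annihilates $\nabla_N\varpi^\sharp$, and that $\eta=1$ wherever $\Sigma_m\ne0$. This gives

$$
dY=\mathbb P_N\big[\operatorname{div}_N\mathcal T^\sharp+e_1+e_2\big]dt+\sum_m\mathbb P_N(P_j\xi\Sigma_m)\,dB^m,
$$

where

$$
e_1=N(\eta-1)P_j\operatorname{div}_y\mathcal T+N^{-1}\eta'X,\qquad e_2=-\operatorname{div}_x(\mathcal T-\varpi\,\mathrm{Id})^\sharp .
$$

Equation (6.1) can be written as $\partial_t\bar u=\mathbb P\operatorname{div}[S_{\rm eff}(\nabla\bar u)-\bar u\otimes\bar u]+f$. Adding the equations for $\bar u$, $Y$ and $Z$, we obtain (7.2) with

$$
\begin{aligned}
F={}&\big[S(\nabla_NV)-\mathcal T\big]+\big[\bar u\otimes\bar u-V\otimes V\big]+\tfrac12\sum_m(L_mV-P_j\xi\Sigma_m)\otimes\Sigma_m\\
&+\big[S_{\rm eff}(\xi)-S_{\rm eff}(\nabla\bar u)\big]-\mathcal De_1-\mathcal De_2,\\
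g_m={}&\mathbb P_N(L_mV-P_j\xi\Sigma_m).
\end{aligned}
$$

*Step 4: The errors.* We have

$$
\nabla_NV-\xi-\nabla_yX=(\nabla\bar u-\xi)+\nabla_x(Y+Z)+\eta\nabla_y(\mathbb P_NX-X)+(\eta-1)\nabla_yX .
$$

By (7.3), (7.4), Lemma 7.1(3) and (5.3), this is $\prec N^{-1}$ in $H^{10}(\mathbb T^6)\subset C^6$. Hence $\|\nabla_NV\|_{C^6}\prec1$ and $\|S(\nabla_NV)-\mathcal T\|_6\prec N^{-1}$.

Since $k_j\cdot\Sigma_m=0$, we have $(\nabla_yX)\Sigma_m=0$. Lemma 7.1(3), applied to $\xi\Sigma_m$, therefore gives $\|L_mV-P_j\xi\Sigma_m\|_6\prec N^{-1}$.

The other two brackets in $F$ are $\prec N^{-1}$ in $H^6$ by (7.3) and (7.4). The term $e_1$ is supported in $s\ge3\ell/4$, and each of its summands has a factor $X$ or $\nabla_y^2X$. Thus (5.3) gives $\|e_1\|_6\prec N^{-1}$. Finally, $e_2^\flat=0$, so $\|\mathcal De_2\|_6\prec N^{-1}$ by Lemma 7.1(2).

*Step 5: Large times.* Interpolating the two bounds in (6.2) gives $\|\bar u(T)\|_{11}\prec e^{-\ell}$. Therefore $V(T)=\bar u(T)+Z(T)$ is $\prec N^{-1}$ in $H^{11}$, and it does not depend on $y$.

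For $t\ge T$ we have $f=0$, and we set

$$
V(t)=(T+1-t)_+V(T),\qquad F=\mathcal A(V)-\mathcal D\partial_tV,\qquad g_m=L_mV .
$$

Then (7.2) and the asserted bounds hold. ∎

## 8. Stability of the expansion

**Proposition 8.1.** *There is $K=K(p)$ such that, for all large $\ell$, equation (7.1) has an adapted solution $U\in C([0,\tau);\mathcal H^6)$ up to a stopping time $\tau$, and*

$$
\mathbf P\Big(\tau=\infty,\ \ \sup_t\|U-\bar u\|_{L^\infty(\mathbb T^6)}\le N^{-1/2}\Big)\ge1-C/\ell .
$$

Let $b\ge1$ be an exponent for which the bound in Proposition 7.2 holds. It does not depend on $K$. Put

$$\Lambda=\ell^{b+1},\qquad\tau_0=\inf\{t:\mathfrak e(t)>\Lambda\}.$$

Then $\mathbf P(\tau_0<\infty)\le C/\ell$.

In this section, **the exponent in $\Lambda^C$ depends only on $p$**. Multiplicative constants are absorbed by taking $\ell$ large. We will impose finitely many conditions of the form $N\ge\Lambda^C$, and these determine $K$.

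For $t<\tau_0$, let $A=DS(\nabla_NV)$. For $t\ge\tau_0$, let $A=DS(0)$ and redefine $u_*,F,g_m$ to be zero. Assumption 3.1, Lemma 7.1(1) and (6.2) give, for $W=\mathbb P_NW$,

$$
\|A\|_{C^6}\le\Lambda^C,\qquad(A\nabla_NW,\nabla_NW)\ge\Lambda^{-2}\|\nabla_NW\|_0^2,\qquad\int_0^\infty\|\nabla u_*\|_{L^\infty}\le R.\tag{8.1}
$$

### 8.1. The linearized equation

Let $\mathbb L^q$ be the space of progressively measurable elements of $L^2(\Omega\times\mathbb R_+;H^q(\mathbb T^6))$. Consider, with $W(0)=0$,

$$
\begin{aligned}
dW={}&\mathbb P_N\operatorname{div}_N\Big[A\nabla_NW-u_*\otimes W-W\otimes u_*+\tfrac12\sum_mL_mW\otimes\Sigma_m+\mathsf F\Big]dt\\
&+\sum_m(L_mW+\mathsf g_m)\,dB^m.
\end{aligned}\tag{8.2}
$$

**Lemma 8.2.** *Let $q\in\{0,\dots,6\}$, and let $\mathsf F$ and $\mathsf g_m=\mathbb P_N\mathsf g_m$ belong to $\mathbb L^q$. Then (8.2) has a unique variational solution. It is continuous in $\mathcal H^q$, and*

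$$
\mathbf E\sup_t\|W\|_q^2+\|\nabla_NW\|_{\mathbb L^q}^2\le\Lambda^C\Big(\|\mathsf F\|_{\mathbb L^q}^2+\sum_m\|\mathsf g_m\|_{\mathbb L^q}^2\Big).
$$

*Proof.* In Itô's formula, the terms $\|L_mW\|_0^2$ cancel:

$$
\begin{aligned}
d\|W\|_0^2={}&-2\big[(A\nabla_NW+\mathsf F,\nabla_NW)+((\nabla u_*)W,W)\big]dt\\
&+\sum_m\big[2(L_mW,\mathsf g_m)+\|\mathsf g_m\|_0^2\big]dt+2\sum_m(\mathsf g_m,W)\,dB^m .
\end{aligned}
$$

By (8.1) and this computation, the linear equation is bounded and coercive on the space $\{W\in\mathcal H^0:\nabla_NW\in L^2\}$. The variational theory [21, Chapter 4] gives a unique solution, continuous in $\mathcal H^0$, and justifies the formula.

Multiply by $\exp(-2\int_0^t\|\nabla u_*\|_{L^\infty})$ and use $\|L_mW\|_0\le C\|\nabla_NW\|_0$. Young's inequality and the Burkholder–Davis–Gundy inequality prove the case $q=0$.

Now let the data lie in $\mathbb L^1$, and let $\partial$ be any of the six partial derivatives. Translations commute with $\nabla_N$ and $\mathbb P_N$. Hence the difference quotients of $W$ solve (8.2) with data that converge in $\mathbb L^0$ to

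$$
\partial\mathsf F+(\partial A)\nabla_NW-\partial u_*\otimes W-W\otimes\partial u_*+\tfrac12\sum_m\big(L_m'W\otimes\Sigma_m+L_mW\otimes\partial\Sigma_m\big)
$$

and to $\partial\mathsf g_m+L_m'W$, where $L_m'W=\mathbb P_N[(\nabla_NW)\partial\Sigma_m]$. By the case $q=0$, the process $\partial W$ is the solution with these data.

The spatial derivatives of $\Sigma_m$ are bounded independently of $N$. So, for $q\le5$, the terms containing $W$ are bounded in $H^q$ by $\Lambda^C\|\nabla_NW\|_q$. Induction on $q$ completes the proof. ∎

### 8.2. Nonlinear stability – Proof of Proposition 8.1

*Step 1: A truncated problem.* The multiplier $\mathcal K=\Delta_N^{-1}\mathbb P_N\operatorname{div}_N$ has norm at most one on each $H^q$, and $\mathcal K\nabla_NW=W$ if $W=\mathbb P_NW$. For $t<\tau_0$, define

$$
\begin{aligned}
Q(H)={}&S(\nabla_NV+H)-S(\nabla_NV)-AH\\
&-(V-u_*)\otimes\mathcal KH-\mathcal KH\otimes(V-u_*)-\mathcal KH\otimes\mathcal KH,
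\end{aligned}
$$

and set $Q=0$ afterwards. Before $\tau_0$, the process $V+W$ solves (7.1) if $W$ solves (8.2) with $\mathsf F=F+Q(\nabla_NW)$ and $\mathsf g_m=g_m$.

Let $N^{-1}\le\delta\le1$ and $\mathcal C=\{H:\|H\|_4\le\delta\}$. The first line of $Q$ equals

$$\int_0^1(1-r)D^2S(\nabla_NV+rH)[H,H]\,dr .$$

Using $H^4(\mathbb T^6)\subset L^\infty$, (3.3) and $\|V-u_*\|_6\le\Lambda/N$, we obtain for $H,H'\in\mathcal C$

$$
\|Q(H)-Q(H')\|_0\le\Lambda^C\delta\|H-H'\|_0,\qquad\|Q(H)\|_6\le\Lambda^C\delta\|H\|_6.\tag{8.3}
$$

Let $\mathcal R$ be the nearest-point projection of $L^2$ onto the closed convex set $\mathcal C$. It is $1$-Lipschitz in $L^2$. It does not increase the modulus of any Fourier coefficient: otherwise, restoring that coefficient and its conjugate would give a closer point of $\mathcal C$. In particular, $\|\mathcal RH\|_6\le\|H\|_6$.

Consider the map $H\mapsto\nabla_NW$, where $W$ solves (8.2) with data $F+Q(\mathcal RH)$ and $g_m$. Take $\delta=\Lambda^{-C_1}$ with $C_1=C_1(p)$ large, and require $N\ge\delta^{-1}$. By Lemma 8.2 and (8.3), this map is a contraction in $\mathbb L^0$, and

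$$\|\nabla_NW\|_{\mathbb L^6}\le\Lambda^CN^{-1}+\tfrac12\|H\|_{\mathbb L^6}.$$

Balls of $\mathbb L^6$ are closed in $\mathbb L^0$. So the fixed point satisfies

$$
\mathbf E\sup_t\|W\|_6^2+\mathbf E\int_0^\infty\|\nabla_NW\|_6^2\,dt\le\Lambda^CN^{-2}.\tag{8.4}
$$

We also take $C_1$ large enough that $\|Q(\mathcal RH)\|_0\le\frac14\Lambda^{-2}\|H\|_0$.

*Step 2: The oscillating part is smaller.* Put

$$\Theta=\|W^\sharp\|_0^2,\qquad\gamma=\|W\|_1+\|F\|_0+\sum_m\|g_m\|_0 .$$

Insert $W=W^\sharp+W^\flat$ in the right side of (8.2). Since $\nabla_NW^\flat=\nabla_xW^\flat$, the equation takes the form

$$
\begin{aligned}
dW={}&\mathbb P_N\operatorname{div}_N\Big[A\nabla_NW^\sharp+\tfrac12\sum_mL_mW^\sharp\otimes\Sigma_m+Q(\mathcal R\nabla_NW)+F'\Big]dt\\
&+\sum_m(L_mW^\sharp+g_m')\,dB^m,
\end{aligned}
$$

with $\|F'\|_0+\sum_m\|g_m'\|_0\le\Lambda^C\gamma$.

Apply Itô's formula to $\Theta$. The map $U\mapsto U^\sharp$ is an orthogonal projection commuting with $\mathbb P_N$, so the Itô term is at most $\sum_m\|L_mW^\sharp+g_m'\|_0^2$. The terms $\|L_mW^\sharp\|_0^2$ cancel as before. By (8.1) and Young's inequality,

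$$
d\Theta\le\big(-\Lambda^{-2}\|\nabla_NW^\sharp\|_0^2+\Lambda^C\gamma^2\big)dt+d\mathfrak m,\qquad d\mathfrak m=2\sum_m(g_m',W^\sharp)\,dB^m .
$$

Poincaré's inequality in $y$ gives $N\|W^\sharp\|_0\le\|\nabla_NW^\sharp\|_0+\gamma$. Also, $d[\mathfrak m]\le\Lambda^C\gamma^2\Theta\,dt$. Therefore

$$
d(\Theta^2)\le\big(-\Lambda^{-2}N^2\Theta^2+\Lambda^C\gamma^2\Theta\big)dt+2\Theta\,d\mathfrak m\le d\mathfrak a+2\Theta\,d\mathfrak m,
$$

where $\mathfrak a_t=\Lambda^CN^{-2}\int_0^t\gamma^4$. Stopping when $\mathfrak a$ exceeds a level $x'$ gives Lenglart's bound [20]:

$$
\mathbf P\big(\sup_t\Theta^2>x,\ \mathfrak a_\infty\le x'\big)\le x'/x.\tag{8.5}
$$

By (8.4), Lemma 7.1(1) and the bounds on $F$ and $g_m$, outside an event of probability $\Lambda^{-1}$ we have

$$\sup_t\big(\|W\|_6^2+\gamma^2\big)+\int_0^\infty\gamma^2\le\Lambda^CN^{-2}.$$

Then $\mathfrak a_\infty\le\Lambda^CN^{-6}$. Apply (8.5) with this value of $x'$ and with $x=\Lambda x'$. With probability at least $1-2\Lambda^{-1}$,

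$$
\sup_t\|W\|_6\le\Lambda^CN^{-1},\qquad\sup_t\|W^\sharp\|_0\le\Lambda^CN^{-3/2}.\tag{8.6}
$$

*Step 3: Removing the truncation.* On the event (8.6), interpolation gives, for all $t$,

$$
\|\nabla_NW\|_4\le\|W\|_5+N\|W^\sharp\|_0^{1/6}\|W\|_6^{5/6}\le\Lambda^CN^{-1/12}.
$$

Choose $K$ so that the right side is less than $\delta$. Define

$$\tau=\tau_0\wedge\inf\{t:\|\nabla_NW(t)\|_4\ge\delta\}.$$

Before $\tau$ the projection $\mathcal R$ is inactive, so $U=V+W$ solves (7.1).

If $\tau_0=\infty$ and (8.6) holds, then $\tau=\infty$ and

$$\sup_t\|U-\bar u\|_{L^\infty}\le\Lambda^CN^{-1}+Re^{-7\ell}.$$

This is at most $N^{-1/2}$ if first $K$, and then $\ell$, is large. ∎

## 9. Proof of the main results

### 9.1. Quantitative homogenization – Proof of Theorem 4.2

Take $(U,\tau)$ from Proposition 8.1, and set $u(t,x)=U(t,x,Nx)$. This restriction sends the Fourier mode $(\kappa,\nu)$ to $\kappa+N\nu$. By Cauchy–Schwarz in $\nu$, it is bounded from $H^{q+2}(\mathbb T^6)$ to $H^q(\mathbb T^3)$ for fixed $N$.

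The restriction commutes with pointwise operations, and it turns $\nabla_N,\mathbb P_N,\Sigma_m$ into $\nabla,\mathbb P,\sigma_m$. Thus $(u,\tau)$ is a local solution with paths in $C([0,\tau);\mathbb H^4)$, and it satisfies the asserted probability bound.

It remains to prove smoothness. Here constants may depend on all parameters. Let $\tau_n$ be the minimum of $\tau$, $n$, and the first time at which $\|u\|_{H^4}\ge n$. Before $\tau_n$, the field $\nabla^2u$ is bounded, and $DS(\nabla u)$ is bounded in $C^1$ and uniformly elliptic on symmetric matrices.

Suppose that $u\in L^2(\Omega\times(0,\tau_n);H^q)$ for some $q\ge4$, as is true for $q=4$. For $|\alpha|=q-1$, the field $w=\partial^\alpha u$ is a variational solution of

$$
\begin{aligned}
dw={}&\Big(\mathbb P\operatorname{div}\Big[DS(\nabla u)\nabla w+\tfrac12\sum_m\mathcal L_mw\otimes\sigma_m+\mathsf F\Big]+\partial^\alpha f\Big)dt\\
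&+\sum_m(\mathcal L_mw+\mathsf g_m)\,dB^m,
\end{aligned}
$$

with smooth initial value. Here $\mathsf F$ and $\mathsf g_m$ collect the convective term and the commutators. Applying (3.3) to $u$ and to $\nabla^2u$ gives

$$\|\mathsf F\|_{H^1}+\sum_m\|\mathsf g_m\|_{H^1}\le C\|u\|_{H^q}.$$

The difference quotient argument of Lemma 8.2, now on $\mathbb T^3$, shows that $w$ is continuous in $H^1$ and lies in $L^2(\Omega\times(0,\tau_n);H^2)$. Hence $u$ is continuous in $H^q$ and lies in $L^2(\Omega\times(0,\tau_n);H^{q+1})$. Induct on $q$ and let $n\to\infty$. ∎

### 9.2. Global smooth solutions – Proof of Theorem 4.1

First consider the Galerkin approximations of the equation without noise. As long as $\|u\|_{\mathbb H^3}\le2M$, the gradient is bounded in $C^{1/6}$. For $q\ge3$, Korn's inequality, Lemma 3.4, interpolation and Young's inequality give

$$
\tfrac d{dt}\|u\|_{\mathbb H^q}^2+c\|u\|_{\mathbb H^{q+1}}^2\le C_q .
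$$

For $q\le16$, the constants depend only on $M$ and $\Phi$.

The case $q=3$ gives a solution in $C([0,t_0];\mathbb H^3)$, with $t_0=t_0(M,\Phi)>0$. Multiplying the inequality by $t^{q-3}$ and inducting on $q$ shows that this solution is smooth for $t>0$. It also gives $\|u(t_0)\|_{\mathbb H^{16}}\le M'$ for some $M'=M'(M,\Phi)\ge M$.

The noise (3.1) vanishes on $[0,t_0]$. Apply Theorem 4.2 with the bound $M'$, the datum $u(t_0)$, the force $f(t_0+\cdot)$, and the Brownian motions $B^m_{t_0+\cdot}-B^m_{t_0}$. This fixes $\mu$ and $K$ independently of $\varepsilon$. Choose $\ell$ with $C/\ell<\varepsilon$, and join the two solutions at $t_0$. Uniqueness and (1.3) were shown in Subsection 3.3. ∎
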